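# Synchronization of hyperchaos with time delay using arbitrarily sparse impulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing criteria for the impulse synchronization of time-delay systems bound the impulse interval from above. This paper shows that no such bound is needed. Take any analytic system with finitely many constant delays, any compact region containing the drive trajectory, and any δ, γ > 0. Then linear memoryless impulses, at least δ apart, make the synchronization error locally uniformly exponentially stable with rate γ. Each impulse uses one scalar from the drive system, and the times and gains come from a finite table. If one sample may be stored, the result holds for every C¹ system. For the Chen system with time delay, a necessary and sufficient condition is given for achieving this through the variable z alone.

## I. Introduction

Chaos synchronization goes back to Pecora and Carroll [1]. In its impulsive form [2], the response system receives only isolated samples of the drive signal, so a basic question is how rare the samples may be. Without delay, copying the drive state once is enough. With delay, an impulse changes the present state but not the history, and a hyperchaotic system may have more unstable directions than state variables.

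Ren, Tian and Bai [3] applied a Razumikhin theorem for impulsive delay equations (see [4]) to this problem. Their criterion for uniform asymptotic stability requires a linear bound on the nonlinearity and an upper bound on the impulse interval, reported as 0.005611 for the delayed Chen circuit. Related criteria [5–7] also restrict the interval. The restriction can be placed on the average interval [8], or only inside control windows [9]. Impulses in a single variable are studied in [10].

The closest work by another method is that of Church and Liu [11]. They design impulses for an equilibrium by reduction to the centre-unstable manifold. The guarantee holds for sufficiently small gains, and the method is heuristic otherwise, because neglected modes may be destabilized [12]. Recently, Briat, Ferrante and Prieur [13] gave necessary and sufficient Lyapunov conditions for linear impulsive systems on Banach spaces. These conditions test a given jump operator.

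This paper removes the upper bound on the impulse interval. Theorem 1 keeps the form of the controller in [3] and achieves any decay rate, with *every* interval as long as desired. It holds uniformly over all drive trajectories in a compact set, with no condition on the delays, the Lipschitz constants or the number of positive Lyapunov exponents. In exchange, the times and gains are selected according to the drive trajectory. Theorem 2 treats nonanalytic systems, and Theorem 3 treats the Chen system with one measured and controlled variable.

Stabilization by time-varying memoryless gains is Brockett's problem [14]. For finite-dimensional discrete-time systems it was studied by Leonov [15], and exact cancellation of a state was obtained by Artstein and Weiss [16,17]. Alternating action and waiting appears in [15,18]. These ideas are used below. What is added is the treatment of an infinite-dimensional error along arbitrary drive trajectories, with no controllability, observability or spectral gap hypothesis.

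Section II contains the general results. Section III treats the Chen system and two scalar examples. Section IV concludes.

## II. Sparse impulse synchronization of time-delay systems

### A. Preliminaries on delay differential equations

Consider

$$\dot{\mathbf x}(t)=f\big(\mathbf x(t),\mathbf x(t-\tau_1),\dots,\mathbf x(t-\tau_m)\big),\qquad \mathbf x(t)\in\mathbb R^n, \tag{1}$$

where $f$ is $C^1$ and $0<\tau_j\le\tau$. The history $\mathbf x_t$ is the function $\mathbf x(t+\cdot)$ on $[-\tau,0]$, and $\|\mathbf x_t\|$ is its supremum norm. In this subsection the unit of time is any number at least as large as the delays, so $\tau\le1$.

Fix a compact set $D\subset\mathbb R^n$. Let $\Omega$ be the set of solutions $p:\mathbb R\to D$ of (1). With locally uniform convergence, $\Omega$ is a compact metric space, and $\theta p=p(\cdot+1)$ is a homeomorphism of it. The linearization along $p\in\Omega$ is

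$$\dot{\mathbf e}(t)=A(t)\mathbf e(t)+\sum_jB_j(t)\mathbf e(t-\tau_j), \tag{2}$$

where $A,B_j$ are the partial derivatives of $f$ along $p$.

Let $U_p(t,s)$ be the solution operator of (2) on $H=\mathbb R^n\times L^2(-\tau,0;\mathbb R^n)$. The two factors hold the present value and the history. By Gronwall's inequality, $U_p(t,s)$ is norm continuous in $p$, and $\|U_p(1,0)\|\le e^\Lambda$ for a constant $\Lambda\ge0$. The operator $U_p(1,0)$ is compact, since it maps bounded sets to bounded sets of $H^1$ histories.

Let $X(t,s)$ be the fundamental matrix of (2), with $X(s,s)=I$ and $X(t,s)=0$ for $t<s$. Then [19]

$$\mathbf e(t)=X(t,s)\mathbf e(s)+\sum_j\int_s^{s+\tau_j}X(t,r)B_j(r)\mathbf e(r-\tau_j)\,dr,\qquad t\ge s. \tag{3}$$

As functions of $s<t$, the rows of $X(t,s)$ solve the adjoint equation

$$-\dot\psi(s)=\psi(s)A(s)+\sum_j\psi(s+\tau_j)B_j(s+\tau_j). \tag{4}$$

Two published results from ergodic theory are needed.

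**Lemma 1** (Oseledets splitting [20, Theorems 2.8 and 2.10]). *Let $\mu$ be an ergodic $\theta$-invariant probability measure and let $\Gamma>0$. On an invariant set of full measure there are measurable projections $\Pi(p)$ on $H$, of constant finite rank $d$, with range $F(p)$ and kernel $V(p)$, such that:*

1. *$U_p(1,0)$ maps $F(p)$ bijectively onto $F(\theta p)$, and maps $V(p)$ into $V(\theta p)$;*
2. *$\kappa(p):=\sup_{N\ge0}e^{\Gamma N}\|U_p(N,0)(I-\Pi(p))\|<\infty$;*
3. *$\|\Pi(\theta^Np)\|$ and the norms of the inverses of $U_p(N,0)|_{F(p)}$ and $U_p(0,-N)|_{F(\theta^{-N}p)}$ grow at most exponentially in $N$.*

Here $F$ is the sum of the Oseledets spaces with exponents at least $-\Gamma$, and may be $\{0\}$. Item 2 follows from the decay of each vector of $V(p)$ and the uniform boundedness principle. For item 3, the projections are tempered by [20]. Also, $\log|\det U_p(1,0)|_F|$ is bounded above and has a finite Birkhoff average, so it is integrable. Hence $\log^+\|(U_p(1,0)|_F)^{-1}\|$ is integrable, and Birkhoff's theorem applies in both time directions.

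**Lemma 2** (semi-uniform subadditive ergodic theorem [21, Theorem A.3]). *Let $a_N:\Omega\to[-\infty,\infty)$ be upper semicontinuous, with $a_{N+N'}\le a_N+a_{N'}\circ\theta^N$. For ergodic $\mu$, let $\chi(\mu)$ be the almost sure limit of $a_N/N$ given by Kingman's theorem. Then $N^{-1}\sup_\Omega a_N\to\sup_\mu\chi(\mu)$.*

Fix $p$ as in Lemma 1 and a basis of $F(p)$. By item 1, the basis extends to an $n\times d$ matrix solution $\Phi(t)$ of (2) on $\mathbb R$. Its state $\Phi_N$ at each integer time $N$ is a basis of $F(\theta^Np)$.

Let $\ell_N:H\to\mathbb R^d$ give the coordinates of $\Pi(\theta^Np)v$ in this basis. For real $s$, put $\ell_s=\ell_NU_p(N,s)$, which does not depend on the integer $N\ge s$. Define the $d\times n$ matrix $\Psi(s)$ by $\Psi(s)u=\ell_s(u,0)$. Thus the coordinates $\ell_t$ are constant along solutions of (2), and a jump $u$ at time $s$ adds $\Psi(s)u$ to them.

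Taking $N>s+2$ shows that the rows of $\Psi$ solve (4) on $\mathbb R$. Applying $\ell_N$ to (3) gives

$$\Psi(s)\Phi(s)+\sum_j\int_s^{s+\tau_j}\Psi(r)B_j(r)\Phi(r-\tau_j)\,dr=I_d\qquad(s\in\mathbb R). \tag{5}$$

By item 3, $\Phi$ grows at most exponentially at $-\infty$, and $\Psi$ at most exponentially at $+\infty$.

Let $\Sigma$ be the set of sums $\sum_jk_j\tau_j$ with integers $k_j\ge0$. It has finitely many points in each bounded interval. The next lemma is of a classical type [22].

**Lemma 3.** *If $f$ is real analytic, then $p,A,B_j,\Phi$ and $\Psi$ are real analytic on $\mathbb R$.*

*Proof.* The family $(p(t+\sigma))_{\sigma\in\Sigma-\Sigma}$ is a Lipschitz curve in $\ell^\infty$, and by (1) it solves an ordinary differential equation there. The vector field is analytic, because $f$ has a bounded holomorphic extension to a neighbourhood of $D^{m+1}$. So this curve is analytic, and so are the corresponding families of shifts of $A$ and $B_j$.

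For large $c$, the families $(e^{-c\sigma}\Phi(t-\sigma))_{\sigma\in\Sigma}$ and $(e^{-c\sigma}\Psi(t+\sigma))_{\sigma\in\Sigma}$ are locally Lipschitz curves in $\ell^\infty$. By (2) and (4), they solve linear ordinary differential equations whose coefficients are bounded operators depending analytically on $t$. Hence they are analytic. ∎

### B. Hyperchaos synchronization using sparse impulses

The drive system is (1). The response $\hat{\mathbf x}$ obeys the same equation between impulses, and

$$\hat{\mathbf x}(t_k)-\hat{\mathbf x}(t_k^-)=C_k\,\mathbf e(t_k^-),\qquad \mathbf e=\hat{\mathbf x}-\mathbf x. \tag{6}$$

**Definition 1.** A *$\delta$-program of length $T$* is a finite, possibly empty, list of pairs $(t_k,C_k)$ with $t_k\in[\delta,T]$ and $t_{k+1}-t_k\ge\delta$. A *table* is a finite list of $\delta$-programs of one length $T$, each labelled by an open ball of histories. At each time $jT$, the controller starts the first program whose ball contains $\mathbf x_{jT}$. If there is none, it stays idle for time $T$.

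Consecutive impulses are therefore always at least $\delta$ apart. Their times and gains are chosen causally and do not depend on the error.

**Definition 2.** Let $P$ be an orthogonal projection on $\mathbb R^n$. System (1) is *sparsely synchronizable on $D$ through $P$* if, for all $\delta,\gamma>0$, there are constants $\rho,M>0$ and a table of $\delta$-programs with the following properties. Each gain has rank at most one and satisfies $C_k=PC_kP$. For every drive solution that stays in $D$, and every $s\ge0$,

$$\|\mathbf e_s\|\le\rho\quad\Longrightarrow\quad\|\mathbf e_t\|\le Me^{-\gamma(t-s)}\|\mathbf e_s\|\quad\text{for all }t\ge s. \tag{7}$$

The drive then sends one scalar per impulse and one table index per program.

**Theorem 1.** *If $f$ is real analytic, then (1) is sparsely synchronizable on every compact set $D$ through $P=I$.*

*Proof.* Increasing $\delta$ only strengthens the claim, so we assume $\delta\ge\tau$ and take $\delta$ as the unit of time. We may assume $\Omega\neq\emptyset$, since otherwise no drive solution stays in $D$.

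For later use, Steps 1–4 treat a general $P$. Call a time $t$ *exceptional* if some $n\times d$ matrix $\eta$ satisfies

$$\eta\Psi(t)P=0,\qquad \eta\Psi(s)P=PX(t,s)P\quad\text{for all sufficiently negative }s. \tag{8}$$

We assume the following for every $\mu$, $\Gamma$ and $p$ as in Lemma 1 with $d\ge1$.

- **(A)** $P\Phi\xi\not\equiv0$ for each nonzero column $\xi$, and $\zeta\Psi P\not\equiv0$ for each nonzero row $\zeta$.
- **(B)** At most countably many times are exceptional.

Step 5 proves that both always hold for $P=I$. By Lemma 3, the functions in (A) have isolated zeros.

All programs below have gains as in Definition 2. For a given program, $R_p$ denotes the operator on $H$ that takes the initial state of (2), with these impulses, to the final state. It is norm continuous in $p$.

**Step 1. Cancelling the $F$-component of one vector.** Fix $p$ and $\xi\ne0$. Start from the solution $\Phi\xi$, and apply jumps $u_k\in\operatorname{range}P$ at real times $t_1<\dots<t_r$. The final coordinates and the samples $P\mathbf e(t_k^-)$ are

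$$c(u)=\xi+\sum_j\Psi(t_j)u_j,\qquad w_k(u)=P\Phi(t_k)\xi+\sum_{j<k}PX(t_k,t_j)u_j .$$

We find times at least 1 apart, and jumps, such that

$$c(u)=0\quad\text{and}\quad w_k(u)\ne0\ \text{ for all }k. \tag{9}$$

These jumps are then produced by the admissible gains

$$C_k=u_kw_k^{\mathsf T}/|w_k|^2. \tag{10}$$

First choose nonexceptional *late times*, at least 1 apart, for which the ranges of $\Psi(t)P$ span $\mathbb R^d$. This is possible: if a row $\zeta\neq0$ annihilates the ranges chosen so far, (A) and (B) supply an arbitrarily large nonexceptional $t$ with $\zeta\Psi(t)P\ne0$.

Next choose *early times*. For each late time $t$, let $E_t$ be the affine space of matrices $\eta$ with $\eta\Psi(t)P=0$ and $\eta\Psi(s)P=PX(t,s)P$ at all early times $s$ chosen so far. Suppose $\eta\in E_t$. Since $t$ is not exceptional, the second equation fails on an open set of $s$ that is unbounded below. Add such an $s$, at least 1 before all chosen times, with $P\Phi(s)\xi\ne0$. This empties $E_t$ or lowers its dimension. After finitely many additions, every $E_t$ is empty.

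The affine map $c$ is onto, so $\mathcal A=\{u:c(u)=0\}$ is a nonempty affine space. Suppose that $w_k$ vanishes on $\mathcal A$. Then $w_k=\eta c$ for some matrix $\eta$. Comparing coefficients,

$$\eta\xi=P\Phi(t_k)\xi,\qquad \eta\Psi(t_j)P=\begin{cases}PX(t_k,t_j)P,&j<k,\\0,&j\ge k.\end{cases}$$

If $t_k$ is late, then $\eta\in E_{t_k}$, which is empty. If $t_k$ is early, the late times force $\eta=0$, so $P\Phi(t_k)\xi=0$, contrary to the choice of $t_k$. Thus no $w_k$ vanishes identically on $\mathcal A$. Finitely many proper affine subspaces cannot cover $\mathcal A$, and (9) follows.

**Step 2. Uniformity on a set of positive measure.** Fix $\mu$ and $\Gamma$. We claim that there are a set $Z$ with $\mu(Z)>0$, an integer $L\ge1$, and constants $M_1\ge1$, $\varepsilon>0$ such that every $q\in Z$ satisfies:

- **(a)** $\kappa(q)\le M_1$ and $\kappa(\theta^{2L}q)\le M_1$.
- **(b)** If $|(I-\Pi(q))v|\le\varepsilon|\Pi(q)v|$, then some program of length $2L$ has $\|R_q\|\le M_1$ and $R_qv\in V(\theta^{2L}q)$.

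This is immediate for $d=0$, so let $d\ge1$. The compact operators on $H$ form a separable space. By Lusin's theorem, the full-measure set of Lemma 1 contains a compact set $Y$ of positive measure on which $\Pi\circ\theta^N$ and $\kappa\circ\theta^N$ are continuous for all $N\in\mathbb Z$. Fix $p$ in the support of $\mu|_Y$.

Since $c$ is onto, times that give (9) for one $\xi$ also give it for all nearby $\xi$. So finitely many lists of times serve the unit sphere, and by scaling they serve all $\xi\ne0$. Choose $L$ so that these times lie in $[-L+1,L]$.

Let $S$ be the unit sphere of $F(\theta^{-L}p)$. Take $v=\Phi_{-L}\xi\in S$, with its times and jumps $u$. For $p'\in Y$, start (2) along $p'$ at time $-L$ from $v'\in H$, and apply jumps $u'$ at the same times. Let $\mathbf v(p',v',u')$ be the state at time $L$. With $\ell_L$ the coordinate map of $p$, consider

$$\ell_L\,\Pi(\theta^Lp')\,\mathbf v(p',v',u')\in\mathbb R^d .$$

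This is continuous in all variables and affine in $u'$. At $(p',v')=(p,v)$ it is the surjection $c$. So for $(p',v')$ near $(p,v)$, it has a zero $u'$ near $u$. The samples stay away from zero, so the gains (10) stay bounded.

If $\|\Pi(\theta^Lp')-\Pi(\theta^Lp)\|<1$, then $\ell_L$ is injective on $F(\theta^Lp')$. The final state then lies in $V(\theta^Lp')$.

Since $S$ is compact, this construction works with uniformly bounded programs for all $v'$ within a fixed distance of $S$ and all $p'$ in a neighbourhood $Y'$ of $p$ in $Y$. Put $Z=\theta^{-L}Y'$, which has positive measure. If $Y'$ and $\varepsilon$ are small, every vector as in (b), scaled so that $|\Pi(q)v|=1$, is within that distance of $S$. This proves (b). Property (a) follows from continuity on $Y$.

**Step 3. Contracting all vectors with one program.** Define

$$a_N(p)=\inf\{\log\|R_p\|:\ \text{programs of length }N\}.$$

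As an infimum of continuous functions, $a_N$ is upper semicontinuous. Programs can be concatenated, so the sequence is subadditive. We show that $\chi(\mu)\le-\beta$ for every ergodic $\mu$ and every $\beta>0$.

Apply Lemma 1 first with $\Gamma_0=\Lambda+2\beta$, obtaining $\Pi_0$ of rank $d_0$ and the function $\kappa_0$. If $d_0=0$, the empty program suffices. Otherwise apply Lemma 1 and Step 2 with

$$\Gamma=4d_0(\Lambda+\beta).$$

The number $d_0$ of vectors to be cancelled is thus fixed before the depth $\Gamma$ of each cancellation.

By Birkhoff's theorem, almost every $p$ visits $Z$ with frequency $\mu(Z)>0$. For such $p$, as $h\to\infty$, there are visit times

$$n_j=(2d_0+j)h+o(h),\qquad j=0,\dots,2d_0 .$$

Put $N=n_{2d_0}=4d_0h+o(h)$. Let $b_1,\dots,b_{d_0}$ be a basis of the range of $\Pi_0(p)$. Use no impulses on $[0,n_0]$.

For $i=1,\dots,d_0$ in turn, let $v$ be the image of $b_i$ at time $n_{2i-2}$. Wait until $n_{2i-1}$, and call the result $v'$. With $\Pi$ taken at that time, (a) gives

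$$|(I-\Pi)v'|\le e^{-\Gamma h+o(h)}|v| .$$

If the hypothesis of (b) fails for $v'$, then $|v'|\le(1+1/\varepsilon)|(I-\Pi)v'|$, and we wait until $n_{2i}$. If it holds, we run the program of (b) and then wait until $n_{2i}$. By (a), the resulting vector has norm at most $M_1^2e^{-\Gamma(n_{2i}-n_{2i-1}-2L)}|v'|$.

In both cases, the stage $[n_{2i-2},n_{2i}]$ multiplies the norm of $v$ by at most $e^{2\Lambda h-\Gamma h+o(h)}$. It multiplies the norm of any other vector by at most $e^{2\Lambda h+o(h)}$. The whole program therefore satisfies

$$|R_pb_i|\le e^{\Lambda N-\Gamma h+o(h)}=e^{-\beta N+o(N)}\qquad(i=1,\dots,d_0),$$

$$\|R_p(I-\Pi_0(p))\|\le\kappa_0(p)\,e^{-\Gamma_0n_0+\Lambda(N-n_0)+o(h)}\le e^{-\beta N+o(N)} .$$

Hence $\chi(\mu)\le-\beta$. Lemma 2 now gives

$$N^{-1}\sup_\Omega a_N\to-\infty. \tag{11}$$

**Step 4. The table.** Append one unit of time without impulses to a program of length $N$, and put $T=N+1$. By Gronwall's inequality, solutions of the impulsive linear equation satisfy $\|\mathbf e_T\|\le c_0\|R_p\|\,\|\mathbf e_0\|$, where $c_0$ does not depend on $p$, $N$ or the program. By (11), we can fix $T$ so that every $p\in\Omega$ has a program with

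$$\|\mathbf e_T\|\le\tfrac12e^{-\gamma T}\|\mathbf e_0\| .$$

Run this program in the nonlinear system, with $\mathbf x_0$ and $\hat{\mathbf x}_0$ within $r_p$ of $p_0$. As $r_p\to0$, both solutions tend to $p$ uniformly on $[-\tau,T]$. By the mean value formula, their difference solves an equation of the form (2) whose coefficients tend uniformly to those of $p$. So for small $r_p$,

$$\|\mathbf e_T\|\le e^{-\gamma T}\|\mathbf e_0\|,\qquad \sup_{0\le t\le T}\|\mathbf e_t\|\le M_p\|\mathbf e_0\|. \tag{12}$$

Finitely many of the balls with centre $p_0$ and radius $r_p/2$ cover the compact set $\{p_0:p\in\Omega\}$. These balls and their programs form the table.

There is a time $t_*$ after which the history of every drive solution in $D$ lies in the union of the balls. Otherwise the Arzelà–Ascoli theorem would give some $p\in\Omega$ with $p_0$ outside that union. Hence (12) applies to every program started after $t_*$, provided the error is below the smallest radius.

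The remaining stretches are the one containing $s$ and those starting no later than $t_*$. Their number is bounded, and each multiplies a small error by a bounded factor. This gives (7) for small $\rho$.

**Step 5. Conditions (A) and (B) for $P=I$.** Condition (A) follows from (5).

For (B), let $X_0(t,s)$ be the fundamental matrix of $\dot{\mathbf e}=A(t)\mathbf e$, defined for all real $t,s$. Put $X_\sigma=0$ for $\sigma\notin\Sigma$. For $0<\sigma\in\Sigma$, define recursively

$$X_\sigma(t,s)=\sum_j\int_{s+\sigma}^tX_0(t,r)B_j(r)X_{\sigma-\tau_j}(r-\tau_j,s)\,dr. \tag{13}$$

Each $X_\sigma$ is analytic on $\mathbb R^2$ and is bounded by a constant times an exponential of $|t-s|$. Since $X_\sigma(s+\sigma,s)=0$ for $\sigma>0$, substitution in (2) shows that

$$X(t,s)=\sum_{\sigma\le t-s}X_\sigma(t,s).$$

Let $t$ be exceptional. For every large $\bar\sigma\in\Sigma$, the analytic function $\sum_{\sigma\le\bar\sigma}X_\sigma(t,\cdot)$ agrees with $\eta\Psi$ on an interval, and hence on $\mathbb R$. So $X_\sigma(t,\cdot)\equiv0$ for all large $\sigma$, and $\sum_\sigma X_\sigma(t,t)=\eta\Psi(t)=0$.

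Suppose uncountably many times are exceptional. Then uncountably many share one bound $\sigma_0$ for the nonzero terms. Analyticity in $t$ gives

$$X_\sigma\equiv0\quad(\sigma>\sigma_0),\qquad \sum_{\sigma\le\sigma_0}X_\sigma(t,t)=0\quad(t\in\mathbb R). \tag{14}$$

We exclude (14) by a trace argument. For real $r$ and $\nu$, define an operator on $L^2(\mathbb R;\mathbb C^n)$ by

$$(W_r^\nu g)(t)=\sum_{\sigma\le\sigma_0}e^{\nu\sigma}X_\sigma(t,t-r-\sigma)\,g(t-r-\sigma).$$

By (13) and the first part of (14), for $g\in C_c^1$ the function $g_r=W_r^\nu g$ satisfies $g_0=g$ and

$$\partial_rg_r=-\partial_tg_r+Ag_r+\sum_je^{\nu\tau_j}B_j\,g_r(\cdot-\tau_j).$$

The operator on the right is a bounded perturbation of the generator of translations, so it generates a group. By uniqueness, this group is $(W_r^\nu)_{r\in\mathbb R}$.

The sum defining $W_r^\nu$ is finite. Hence $\|W_r^\nu\|\le C_\nu e^{c_1|r|}$, with $c_1$ *independent of $\nu$*. The spectral radius of $W_r^\nu$ is therefore at most $e^{c_1|r|}$ for every $\nu$.

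Let $\mathfrak m$ be a translation-invariant mean on the bounded continuous functions on $\mathbb R$. Consider the $*$-algebra of finite sums $(Wg)(t)=\sum_\alpha Q_\alpha(t)g(t-\alpha)$, where $\alpha\in\mathbb R$ and the matrices $Q_\alpha$ are bounded and continuous. Put $\operatorname{Tr}W=\mathfrak m(\operatorname{tr}Q_0)$.

Invariance of $\mathfrak m$ gives $\operatorname{Tr}(WW')=\operatorname{Tr}(W'W)$. Testing $W$ on functions with small support gives $\sup_t|Q_0(t)|\le\|W\|$. So $\operatorname{Tr}$ extends to a trace on the norm closure, with $|\operatorname{Tr}W|\le n\|W\|$.

If $\varrho$ exceeds the spectral radius of $W$, we use Rota's similarity [23]. The operator $G=(\sum_{k\ge0}\varrho^{-2k}W^{*k}W^k)^{1/2}$ is invertible in the closure, and $\|GWG^{-1}\|\le\varrho$. Hence $|\operatorname{Tr}W|\le n\varrho$.

Apply this to $W_{-\sigma}^\nu$, where $0<\sigma\le\sigma_0$:

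$$e^{\nu\sigma}\,\big|\mathfrak m\big(\operatorname{tr}X_\sigma(t,t)\big)\big|\le ne^{c_1\sigma}.$$

Letting $\nu\to\infty$ shows that this mean is zero. The mean trace of the sum in (14) is then $\mathfrak m(\operatorname{tr}X_0(t,t))=n\neq0$, a contradiction. This proves (B) and the theorem. ∎

Large initial errors cost only finitely many short intervals.

**Corollary.** *Under the hypothesis of Theorem 1, fix $\delta,\gamma,R>0$. Finitely many impulses with $C_k=-I$ in $[0,\tau]$, followed by the table, give $\mathbf e(t)=O(e^{-\gamma t})$ whenever the drive stays in $D$ and $\|\hat{\mathbf x}_0\|\le R$.*

*Proof.* Enlarge $R$ so that $D$ lies in the ball of radius $R$. Let $F_0$ bound $|f|$ when all arguments have norm at most $R+1$. Reset at times $0,h,2h,\dots,\tau$, where $F_0h\le\min(1,\rho/2)$. Then $|\hat{\mathbf x}|\le R+1$ and $|\mathbf e|\le2F_0h\le\rho$ on $[0,\tau]$. Start the table at time $\tau$ and apply (7). ∎

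Analyticity is unnecessary if the response can store one scalar.

**Theorem 2.** *Let $f$ be $C^1$, let $D$ be compact, and let $\delta,\gamma>0$. Allow programs to contain separate sampling instants, and replace the jump in (6) by $C_k\mathbf e(s_k)$, where $s_k<t_k$ is the latest sampling instant of the same program. Then some table gives (7) for $s=0$. All sampling and impulse instants are at least $\delta$ apart, and one scalar is measured at each sampling instant.*

*Proof.* Only Step 1 needs to be replaced. Given $\xi\ne0$, choose $t_0$ with $w=\Phi(t_0)\xi\ne0$. By (5), no function $\zeta\Psi$ with $\zeta\neq0$ vanishes on a half-line $[s,\infty)$. So there are times $t_0<t_1<\dots<t_r$, at least 1 apart, for which the ranges of $\Psi(t_1),\dots,\Psi(t_r)$ span $\mathbb R^d$.

Solve $c(u)=0$, and take $s_k=t_0$ and $C_k=u_kw^{\mathsf T}/|w|^2$. Only the scalar $w^{\mathsf T}\mathbf e(t_0)$ is stored. The map $c$ is onto and the sample is nonzero, which is all that Step 2 uses. These programs can be concatenated, and their operators $R_p$ are norm continuous in $p$. So Steps 2–4 apply. ∎

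## III. Application to the Chen system and examples

### A. Chen system with time delay

The system studied in [3] is

$$\dot x=a(y-x),\qquad \dot y=(c-a)x-xz+cy,\qquad \dot z=xy-bz+K\big(z-z(t-\tau)\big). \tag{15}$$

It is polynomial, so Theorem 1 applies to all its bounded trajectories, for all parameters. The next result decides when it is enough to measure and correct $z$.

**Theorem 3.** *Let $a>0$, $a+c>0$ and $K\ne0$, with $b$ and $\tau>0$ arbitrary. System (15) is sparsely synchronizable on a compact set $D$ through $P=\operatorname{diag}(0,0,1)$ if and only if no solution $p:\mathbb R\to D$ lies on the $z$-axis.*

*Proof.* Suppose such a solution exists, and take it as the drive. The impulses do not change $(\hat x,\hat y)$. While $|\mathbf e|\le1$, this pair solves a linear ordinary differential equation whose coefficients have a bound independent of the controller. A nonzero solution cannot decay faster than a fixed rate, so (7) fails for large $\gamma$.

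Conversely, let $p=(x,y,z)\in\Omega$. If $x\equiv0$ then $y\equiv0$, which is excluded. So $x$ has isolated zeros by Lemma 3. We verify (A) and (B).

Let $(e_1,e_2,e_3)$ solve (2) on $\mathbb R$ with $e_3\equiv0$. Then $ye_1+xe_2=0$, and

$$\dot e_1=a(e_2-e_1),\qquad \dot e_2=(c-a-z)e_1+ce_2 .$$

The pair $(x,y)$ solves the same linear system. Direct differentiation and Liouville's formula give

$$xe_1=\alpha e^{-2at},\qquad -2ye_1=xe_2-ye_1=\alpha'e^{(c-a)t}$$

for constants $\alpha,\alpha'$. If $\alpha\ne0$, then $x$ never vanishes and $y/x=-(\alpha'/2\alpha)e^{(a+c)t}$. Thus $\dot x/x\to-a$ as $t\to-\infty$, which contradicts the boundedness of $x$. So $\alpha=0$, and $e_1\equiv e_2\equiv0$. This is the first half of (A).

The adjoint equation (4) reads

$$\begin{aligned}-\dot\psi_1&=-a\psi_1+(c-a-z)\psi_2+y\psi_3,\\ -\dot\psi_2&=a\psi_1+c\psi_2+x\psi_3,\\ -\dot\psi_3&=-x\psi_2+(K-b)\psi_3-K\psi_3(s+\tau).\end{aligned}$$

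Suppose $\psi$ is continuous on $(-\infty,t]$, solves these equations for $s<t$, and has $\psi_3=0$ on $(-\infty,s_0]$ for some $s_0\le t$. We claim that $\psi=0$ on $(-\infty,t]$.

For $s<s_0-\tau$, the third equation gives $\psi_2=0$, and the second then gives $\psi_1=0$. The first two equations extend this up to $s_0$. The third now gives $\psi_3=0$ up to $\min(s_0+\tau,t)$. Repeating the argument proves the claim.

Taking $\psi=\zeta\Psi$ and using (5) gives the second half of (A). If $t$ were exceptional, the third row of $X(t,\cdot)-\eta\Psi$ would satisfy the hypotheses of the claim and have $\psi_3(t)=1$. So no time is exceptional, and Steps 1–4 complete the proof. ∎

In [3], $b=3$, $\tau=0.3$, and $K=2.85$ or $3.8$. On the axis, (15) reduces to $\dot z=(K-b)z-Kz(t-\tau)$. A characteristic root $i\omega$ would require $\omega^2=b(2K-b)$ and $\cos\omega\tau=(K-b)/K$. The first equation gives $|\omega\tau|<1.2$, so $\cos\omega\tau>0.36$, whereas $(K-b)/K<0.22$. Hence zero is the only solution on the axis that is bounded on $\mathbb R$. For these parameters, the condition of Theorem 3 is simply $0\notin D$.

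### B. Why contracting the present error is not enough

Consider $\dot e(t)=e(t-1)$ with a positive history, gains $C_k\ge-1$ and intervals at least 3. Suppose $e\ge\alpha>0$ on $[t_k-1,t_k)$. Then $e(t_k+s)\ge\alpha s$ for $0\le s\le1$, and $e\ge3\alpha/2$ on $[t_k+2,t_{k+1})$. So the error grows, even under complete resets $C_k=-1$. Any criterion that only asks $I+C_k$ to be small must therefore limit the interval.

Now take $t_k=k\delta$ and $C_k=-(1+\lambda)$, where $\lambda\in(0,1)$ solves $\lambda=e^{-\lambda}$. Every other characteristic root has imaginary part exceeding $\pi$ in modulus, and hence real part below $-\ln\pi<-1$.

Let $\Pi$ be the spectral projection for $\lambda$, let $J$ be the jump operator, and let $U(t)$ be the free solution operator. A unit jump excites the mode $e^{\lambda t}$ with coefficient $1/(1+\lambda)$, so $\Pi J\Pi=0$. Therefore

$$\|U(\delta/2)\,J\,U(\delta/2)\|=O\big(e^{(\lambda-1)\delta/2}\big),$$

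and the error decays for every sufficiently large $\delta$. The impulse overshoots in order to cancel the effect of the history, as in Step 1.

### C. Why Theorem 1 cannot be global

Consider the analytic equation

$$\dot x=-x^3+g(x(t-16)),\qquad g(\xi)=\frac{\epsilon^2}{\epsilon^2+(\xi-1)^2},\qquad \epsilon=10^{-3},$$

with drive $x\equiv1$ and response history $0$. No impulses at least 32 apart synchronize this pair, whatever their sizes.

Indeed, $0\le g\le4\epsilon^2<1/128$ on $(-\infty,\frac12]$. So without impulses, a history in $[-\frac12,\frac12]$ stays there. Apply an impulse to such a history at time $t_k$.

During the next 16 time units, $\frac{d}{dt}|\hat x|\le-|\hat x|^3/2$ whenever $|\hat x|\ge\frac14$. Hence $|\hat x(t_k+16)|\le\frac14$. While $\hat x>\frac12$, it decreases with speed at least $1/16$, so

$$\int_{t_k}^{t_k+16}g(\hat x(t))\,dt\le64\epsilon^2+16\pi\epsilon<\tfrac14 .$$

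It follows that $|\hat x|\le\frac12$ on $[t_k+16,t_k+32)$. The history is back in $[-\frac12,\frac12]$ before the next impulse, so $\hat x$ cannot tend to 1. Thus the short initial intervals in the Corollary cannot be dropped in general.

## IV. Conclusion

An upper bound on the impulse interval is not necessary for the synchronization of time-delay systems. For every analytic system, rank-one memoryless impulses give local uniform exponential synchronization at any rate, with any prescribed minimum spacing. One stored sample extends this to $C^1$ systems. For the delayed Chen system, the variable $z$ suffices exactly when the drive region contains no complete trajectory on the $z$-axis.

These are existence results, and no simulation or circuit experiment is reported. The proof does not estimate the gains, the size of the table or the constants in (7). It also chooses the impulse times along with the gains. Explicit estimates, and a version with a fixed periodic clock, remain open.
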